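\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
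\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Sharp Principle of Linearized Stability]{A Sharp Principle of Linearized Stability for Non-Isolated Equilibria of Quasilinear Parabolic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For quasilinear parabolic problems $u'=A(u)u+f(u)$ in an arbitrary admissible interpolation space, we prove that the solutions starting near an equilibrium satisfy a uniform exponential estimate of convergence to equilibria if and only if this equilibrium is normally stable. Neither maximal regularity nor a substitute for it is assumed. The operator $A$ need only be defined on the phase space itself, $f$ may have critical growth, and the manifold of equilibria may have infinite dimension. We give applications to a problem in a scaling-critical Besov space and to a PDE--ODE system.
\end{abstract}

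\maketitle

\section{Introduction and Main Results}

This paper concerns the long-time behavior of solutions to the quasilinear Cauchy problem
\begin{equation}\label{CP}
u'=A(u)u+f(u),\quad t>0,\qquad u(0)=u^0,
\end{equation}
near an equilibrium $u_*$ which need not be isolated. The operators $A(u)$ have a common domain $E_1$ and generate analytic semigroups on a Banach space $E_0$.

If $u_*$ lies on a manifold of equilibria, then the linearization at $u_*$ has a nontrivial kernel, and one can only expect solutions to converge to some equilibrium close to $u_*$. For ordinary differential equations this situation is studied in \cite{Au84}, and for semilinear parabolic equations in, e.g., \cite{CDM25}. For quasilinear problems, Pr\"uss, Simonett, and Zacher \cite{PSZa,PSZb} proved exponential convergence when $u_*$ is \emph{normally stable}: the equilibria form a finite-dimensional $\rC^1$-manifold tangent to the kernel of the linearization, the eigenvalue $0$ is semi-simple, and the rest of the spectrum lies in the open left half-plane. LeCrone and Simonett \cite{LS20} extended this to critical spaces. These results rest on maximal regularity, and their phase space is the corresponding trace space.

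Recently, Matioc and Walker \cite[Theorems~1.3 and~1.6]{MW26} dispensed with maximal regularity and allowed any admissible interpolation space $E_\alpha$ as phase space. In exchange they need further hypotheses. The map $A$ must be defined on a larger space $E_\beta$ with $\beta<\alpha$, and $f$ must take values in some $E_\gamma$ with $\gamma>0$. The manifold must be smoother than $\rC^1$, and a reiteration property \cite[(1.13)]{MW26} is required in the critical case. Most importantly, they impose a condition \cite[(1.10)]{MW26} which makes $P(A(u)-A(u_*))$ an operator of lower order, where $P$ is the projection onto the kernel.

We show that none of these hypotheses is needed and that the manifold may have infinite dimension. We also prove the converse: normal stability follows from the exponential estimate of \cite{MW26}. It was known from examples that the individual conditions in the definition of normal stability cannot simply be dropped \cite[Section~2]{PSZa}, but we are not aware of an earlier equivalence for \eqref{CP}.\medskip

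Let $E_1\hookrightarrow E_0$ be densely embedded real or complex Banach spaces. In the real case, spectra refer to the complexification. For $\theta\in(0,1)$ let $E_\theta:=(E_0,E_1)_\theta$, with norm $\|\cdot\|_\theta$, where $(\cdot,\cdot)_\theta$ is any admissible interpolation functor of exponent $\theta$ \cite[I.Section~2.11]{LQPP}. Thus $E_1$ is dense in $E_\theta$ and
\begin{equation}\label{JK}
(E_0,E_1)_{\theta,1}\hookrightarrow E_\theta\hookrightarrow (E_0,E_1)_{\theta,\infty}.
\end{equation}
We write $\bB_\theta(u,r)$ for open balls in $E_\theta$, and $\kH(E_1,E_0)$ for the open set of those operators in $\kL(E_1,E_0)$ which generate a strongly continuous analytic semigroup on $E_0$.

\subsection*{Well-Posedness}
We fix numbers
\begin{subequations}\label{H}
\begin{equation}\label{H1}
0\le\gamma<\alpha<\xi<1,\qquad q\ge1,\qquad q(\xi-\alpha)\le 1+\gamma-\alpha,
\end{equation}
and an open set $O_\alpha\subset E_\alpha$, and put $O_\theta:=O_\alpha\cap E_\theta$ for $\theta>\alpha$. We assume that
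\begin{equation}\label{H2}
A:O_\alpha\to\kH(E_1,E_0)\quad\text{is locally Lipschitz continuous.}
\end{equation}
Concerning $f:O_\xi\to E_\gamma$, we assume that each point of $O_\alpha$ has a neighborhood $V\subset O_\alpha$ and a constant $\ell$ such that, for $u,v\in V\cap E_\xi$,
\begin{equation}\label{H3}
\|f(u)-f(v)\|_\gamma\le \ell\Lambda^{q-1}\big(\Lambda\|u-v\|_\alpha+\|u-v\|_\xi\big),\qquad \Lambda:=1+\|u\|_\xi+\|v\|_\xi .
\end{equation}
\end{subequations}
This is the growth condition of \cite{MRW25,MW26} with the endpoint values $\beta=\alpha$ and $\gamma=0$ now admitted. Equality in the last condition of \eqref{H1} is the critical case, cf.~\cite{PSW18}. A locally Lipschitz map $f:O_\alpha\to E_0$ satisfies \eqref{H3} with $\gamma=0$, $q=1$, and any $\xi\in(\alpha,1)$.

A \emph{classical solution} on $J=[0,T]$ or $J=[0,T)$ is a function
\[
u\in \rC(J,O_\alpha)\cap \rC(J\setminus\{0\},E_1)\cap \rC^1(J\setminus\{0\},E_0)
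\]
satisfying \eqref{CP}. The well-posedness results in \cite{Am93,MW20,MRW25} require $\beta<\alpha$, and those in \cite{PSW18,LS20} require maximal regularity. We therefore begin with the following theorem.

\begin{thm}\label{T1}
Assume \eqref{H}. For each $u^0\in O_\alpha$, problem \eqref{CP} has a unique maximal classical solution $u(\cdot;u^0)$, defined on an interval $[0,t^+(u^0))$. Moreover, for each $\bar u\in O_\alpha$ there are $\rho,T,C>0$ such that $t^+(u^0)>T$ and
\[
t^{\theta-\alpha}\|u(t;u^0)-u(t;\tilde u^0)\|_\theta\le C\|u^0-\tilde u^0\|_\alpha,\qquad 0<t\le T,\quad \theta\in\{\alpha,\xi\},
\]
for all $u^0,\tilde u^0\in\bB_\alpha(\bar u,\rho)$.
\end{thm}

Uniqueness holds among all classical solutions, without a weighted bound or a H\"older condition at $t=0$. In particular, $u(\cdot;u^0)$ is the solution considered in \cite{MW26} whenever the latter is defined.

\subsection*{Linearized Stability}
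Let $\kE:=\{e\in O_1: A(e)e+f(e)=0\}$ and fix $u_*\in\kE$. We assume that $G(u):=A(u)u_*+f(u)$ is strictly differentiable at $u_*$. That is, there is $D\in\kL(E_\xi,E_0)$ such that
\begin{equation}\label{SD}
\|G(u)-G(v)-D(u-v)\|_0=o(\|u-v\|_\xi)\qquad\text{as $u,v\to u_*$ in $E_\xi$.}
\end{equation}
This holds at every equilibrium if
\begin{equation}\label{C1}
A\in\rC^1\big(O_\alpha,\kL(E_1,E_0)\big)\qquad\text{and}\qquad f\in\rC^1(O_\xi,E_0).
\end{equation}
The linearization $L:=A(u_*)+D$ belongs to $\kH(E_1,E_0)$, since $D$ is of lower order. We call $u_*$ \emph{normally stable} if
\begin{subequations}\label{N}
\begin{gather}
\text{$\rg L$ is closed and } E_0=\ker L\oplus\rg L,\label{N1}\\
\sigma(L)\setminus\{0\}\subset[\re z<0],\label{N2}
\end{gather}
and if, with $P$ denoting the projection onto $\ker L$ along $\rg L$,
\begin{equation}\label{N3}
\text{$P\big((\kE\cap\bB_\alpha(u_*,R))-u_*\big)$ is a neighborhood of $0$ in $\ker L$ for each $R>0$.}
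\end{equation}
\end{subequations}
The kernel may be trivial or of infinite dimension. Proposition~\ref{P1} below shows that, under \eqref{C1} and for a finite-dimensional kernel, this is the notion used in \cite{PSZa}. By \eqref{N1}, the part of $L$ in $\rg L$ is invertible. Hence \eqref{N2} gives
\[
\omega_0=\omega_0(u_*):=-\sup\{\re z: z\in\sigma(L)\setminus\{0\}\}\in(0,\infty].
\]
Our main result is the following.

\begin{thm}\label{MT}
Assume \eqref{H} and let $u_*\in\kE$ satisfy \eqref{SD}. The following statements are equivalent:
\begin{itemize}
\item[(a)] $u_*$ is normally stable.
\item[(b)] There are $\omega,\delta,K>0$ such that, for each $u^0\in\bB_\alpha(u_*,\delta)$, the solution is global and there is $\hat u_*\in\kE$ with
\[
\|u(t;u^0)-\hat u_*\|_\alpha\le Ke^{-\omega t}\|u^0-u_*\|_\alpha,\qquad t\ge0.
\]
\end{itemize}
They imply the next statement, and are equivalent to it if $E_1$ embeds compactly in $E_0$:
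\begin{itemize}
\item[(c)] $u_*$ is stable in $E_\alpha$, and there is $\omega>0$ such that each solution starting close enough to $u_*$ in $E_\alpha$ is global and satisfies $\|u(t;u^0)-\hat u_*\|_\alpha=O(e^{-\omega t})$ for some $\hat u_*\in\kE$.
\end{itemize}
If $u_*$ is normally stable, then {\rm (b)} fails for every $\omega>\omega_0$, while for every $\omega\in(0,\omega_0)$ there are $\delta,K>0$ such that
\begin{equation}\label{est}
t^{\theta-\alpha}\|u(t;u^0)-\hat u_*\|_\theta\le Ke^{-\omega t}\dist_{E_\alpha}(u^0,\kE),\qquad t>0,\quad\theta\in\{\alpha,\xi,1\},
\end{equation}
for all $u^0\in\bB_\alpha(u_*,\delta)$.
\end{thm}

In particular, the convergence takes place in $E_1$. The next result locates the limit and improves the rate for individual solutions.

\begin{cor}\label{Cor}
Assume \eqref{H} and \eqref{SD}, and let $u_*$ be normally stable.
\begin{itemize}
\item[(i)] The map $u^0\mapsto\hat u_*$ is continuous in $E_\alpha$ near $u_*$, and
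\[
\|\hat u_*-u_*-P(u^0-u_*)\|_\alpha=o(\|u^0-u_*\|_\alpha)\qquad\text{as $u^0\to u_*$.}
\]
\item[(ii)] If \eqref{C1} holds, then all equilibria close to $u_*$ in $E_\alpha$ are normally stable, and for $u^0$ close to $u_*$ we have
\[
\limsup_{t\to\infty}t^{-1}\log\|u(t;u^0)-\hat u_*\|_1\le-\omega_0(\hat u_*).
\]
\end{itemize}
\end{cor}

Condition \eqref{N3} is easy to verify. In finite dimensions a continuous family of equilibria suffices.

\begin{prop}\label{P1}
Assume \eqref{H}, \eqref{SD}, \eqref{N1}, and \eqref{N2}. Let $U$ be a neighborhood of $0$ in a real Banach space $W$ and let $\Psi:U\to\kE$ satisfy $\Psi(0)=u_*$. Then \eqref{N3} holds in each of the following cases:
\begin{itemize}
\item[(i)] $\Psi\in\rC^1(U,E_1)$ and $\partial\Psi(0)$ is an isomorphism from $W$ onto $\ker L$;
\item[(ii)] $\Psi\in\rC(U,E_\alpha)$ is injective and $\dim W=\dim_\R\ker L<\infty$.
\end{itemize}
Conversely, \eqref{C1} and \eqref{N} imply that $\kE$ is, near $u_*$, a $\rC^1$-manifold in $E_1$ with tangent space $\ker L$ at $u_*$.
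\end{prop}

\begin{rem}
{\bf (i)} The hypotheses of \cite[Theorem~1.3]{MW26} imply \eqref{H} with $\gamma=0$ and $q=1$. Those of \cite[Theorem~1.6]{MW26} imply \eqref{H} as well, because their condition $\alpha\ge\alpha_{\rm crit}$ is the last inequality in \eqref{H1}. In both cases \eqref{C1} and \eqref{N} hold, so both theorems are contained in Theorem~\ref{MT}. For classical solutions, maximal $L_p$-regularity in \cite[Theorem~2.1]{PSZa} can likewise be replaced by $A(u_*)\in\kH(E_1,E_0)$. The fully nonlinear case $\alpha=1$ of \cite{PSZb} is not covered here.

{\bf (ii)} The rate $\omega=\omega_0$ is not admissible in general. For the system $x'=0$, $y'=-(1+x)y$ in $\R^2$ we have $\omega_0(0)=1$, while the solutions decay at the rate $1+x$.

{\bf (iii)} Fr\'echet differentiability at $u_*$, which suffices for isolated equilibria \cite{MW20}, cannot replace \eqref{SD}. On $\R\times\C=\R^3$ consider $x'=0$, $y'=(i-1)y+2\Pi(x,y)$, where $\Pi(x,y)$ is the point nearest to $y$ in the disc $[|z|\le x^2]$. The map $\Pi$ is locally Lipschitz and $|\Pi(x,y)|\le x^2$. The equilibria form the line $y=0$, and \eqref{N} holds at the origin. Nevertheless, $(x,2x^2e^{it})$ is a periodic solution for every $x\ne0$.
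\end{rem}

The proofs have two ingredients. In Section~\ref{Sec:2} we observe that the scale-invariant H\"older condition
\[
\|A(u(t))-A(u(s))\|_{\kL(E_1,E_0)}\le\ve\Big(\frac{t-s}{s}\Big)^\nu,\qquad s<t\le 2s,
\]
can be propagated when $A$ is defined on $E_\alpha$ only. It lets the evolution operator grow at most like a small power of $t/s$, which is harmless. The tools are classical: frozen coefficients \cite[Chapter~II]{LQPP}, singular H\"older norms \cite[Chapters~4 and~8]{L95}, time weights \cite{FK64}, and, for uniqueness, a time shift as in \cite{Br94}. Weighted Schauder estimates are used for concrete critical problems in, e.g., \cite{CHN26}.

In Section~\ref{Sec:3} we replace the normal form of \cite{PSZa,MW26} by the time-$T$ map, which we show to be strictly differentiable at $u_*$. We thus never estimate $Pu'$, which is where \cite[(1.10)]{MW26} is used. Studying convergence through maps has a long tradition \cite{Au84,BP97}, and the cone argument in the converse is borrowed from invariant manifold theory \cite{BJ89}. A bound by the distance to $\kE$, as in \eqref{est}, already occurs in the proof of \cite[Theorem~2.1]{PSZa}. Section~\ref{Sec:4} contains two examples.

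\section{Proof of Theorem~\ref{T1}}\label{Sec:2}

Since $\Lambda\ge1$ in \eqref{H3}, we may increase $q$. From now on we assume
\begin{equation}\label{crit}
q(\xi-\alpha)=1+\gamma-\alpha,\qquad\text{so that}\quad q>1.
\end{equation}
We set $\nu:=1-\xi$ and $\lambda:=(\alpha-\gamma)/2$, and denote the Beta function by $\sB$.

\subsection*{The Linear Problem}
Fix $A_0\in\kH(E_1,E_0)$. By standard perturbation theory \cite[I.Section~1.3]{LQPP}, there are $\ve_1,M_0>0$ such that each $B$ with $\|B-A_0\|_{\kL(E_1,E_0)}\le\ve_1$ lies in $\kH(E_1,E_0)$ and satisfies $\|x\|_1\le M_0(\|x\|_0+\|Bx\|_0)$ for $x\in E_1$, as well as
\[
\|e^{tB}\|_{\kL(E_0)}+\|e^{tB}\|_{\kL(E_1)}+t\|e^{tB}\|_{\kL(E_0,E_1)}\le M_0,\qquad 0<t\le1.
\]
We first record that no reiteration property is needed for sharp smoothing estimates.

\begin{lemma}\label{L1}
There is $M\ge1$ such that, for all these $B$ and $0<t\le1$,
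\begin{align}
\|e^{tB}\|_{\kL(E_\eta,E_\theta)}&\le Mt^{\eta-\theta}, &&\eta\le\theta,\quad \eta,\theta\in\{0,\gamma,\alpha,\xi,1\},\label{s1}\\
\|e^{tB}-1\|_{\kL(E_1,E_\theta)}&\le Mt^{1-\theta}, &&\theta\in\{\alpha,\xi\},\label{s2}\\
\Big\|\int_0^te^{sB}\,\rd s\Big\|_{\kL(E_\eta,E_1)}&\le Mt^{\eta}, &&\eta\in\{0,\gamma\}.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
For $\eta=\theta$, \eqref{s1} follows by interpolation. For $\eta=0$ it follows from the inequality $\|x\|_\theta\le C\|x\|_0^{1-\theta}\|x\|_1^\theta$. If $0<\eta<\theta=1$, we use \eqref{JK} to write $x=x_0+x_1$ with $\|x_0\|_0+t\|x_1\|_1\le Ct^\eta\|x\|_\eta$, and \eqref{s1} follows again. If $0<\eta<\theta<1$, the previous cases give
\[
\|e^{tB}x\|_\theta\le\|e^Bx\|_\theta+\int_t^1\|e^{sB/2}Be^{sB/2}x\|_\theta\,\rd s\le C\Big(1+\int_t^1s^{\eta-\theta-1}\,\rd s\Big)\|x\|_\eta ,
\]
which completes the proof of \eqref{s1}. Integration yields \eqref{s2}, and also \eqref{s3} for $\eta>0$. For $\eta=0$ we use $B\int_0^te^{sB}\,\rd s=e^{tB}-1$.
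\end{proof}

We put
\[
I_0:=2\sB(\nu,\lambda)+\frac2\nu,\qquad \ve_0:=\min\Big\{\ve_1,\frac1{8MI_0},\frac1{2M\sB(\nu,\alpha)}\Big\},
\]
and consider, for $T\in(0,1]$, a function $\sA:(0,T]\to\kL(E_1,E_0)$ satisfying
\begin{equation}\label{AA}
\begin{aligned}
\|\sA(t)-A_0\|_{\kL(E_1,E_0)}&\le\ve_0, && 0<t\le T,\\
\|\sA(t)-\sA(s)\|_{\kL(E_1,E_0)}&\le\ve_0\big((t-s)/s\big)^\nu, && 0<s<t\le\min\{2s,T\}.
\end{aligned}
\end{equation}
Then $\sA\in\rC^\nu([a,T],\kH(E_1,E_0))$ for each $a>0$. The classical theory \cite[II.Sections~1.2, 2.1, and~4.4]{LQPP} therefore provides an evolution operator $U(t,s)$, $0<s\le t\le T$, with the following properties for each $a\in(0,T)$. The quantity $\|U(t,s)\|_{\kL(E_0)}+(t-s)\|U(t,s)\|_{\kL(E_0,E_1)}$ is bounded for $a\le s<t\le T$. Each $w\in\rC([a,T],E_1)\cap\rC^1([a,T],E_0)$ satisfies, with $h:=w'-\sA w$,
\begin{equation}\label{VOC}
w(t)=U(t,a)w(a)+\int_a^tU(t,s)h(s)\,\rd s,\qquad a\le t\le T.
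\end{equation}
Conversely, if $w(a)\in E_0$ and $h\in\rC^\nu([a,T],E_0)$, then \eqref{VOC} defines a solution of $w'=\sA w+h$ in $\rC((a,T],E_1)\cap\rC^1((a,T],E_0)$. We need bounds which are uniform as $a\to0$.

\begin{lemma}\label{L2}
For $\eta\in\{0,\gamma\}$ and $\theta\in\{\alpha,\xi\}$ we have
\[
\|U(t,s)\|_{\kL(E_\eta,E_\theta)}\le 2M(t-s)^{\eta-\theta}(t/s)^\lambda,\qquad 0<s<t\le T.
\]
\end{lemma}

\begin{proof}
Distinguishing $\tau\le 2s$ and $\tau>2s$, we get from \eqref{AA} that
\[
\|\sA(\tau)-\sA(s)\|_{\kL(E_1,E_0)}\le4\ve_0(\tau-s)^\nu\tau^{-\nu},\qquad 0<s<\tau\le T.
\]
For $x\in E_1$, formula \eqref{VOC} applied to $\tau\mapsto e^{(\tau-s)\sA(s)}x$ gives
\[
U(t,s)x=e^{(t-s)\sA(s)}x+\int_s^tU(t,\tau)\big(\sA(\tau)-\sA(s)\big)e^{(\tau-s)\sA(s)}x\,\rd\tau .
\]
Fix $a>0$ and $\theta$. The number
\[
m:=\sup_{a\le s<t\le T}(t-s)^\theta(s/t)^\lambda\|U(t,s)\|_{\kL(E_0,E_\theta)}
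\]
is finite. Using \eqref{s1}, the inequality $(\tau-s)^\eta\le(t-s)^\eta$, and the density of $E_1$ in $E_\eta$, we obtain for $a\le s<t\le T$
\begin{equation}\label{mm}
(t-s)^{\theta-\eta}(s/t)^\lambda\|U(t,s)\|_{\kL(E_\eta,E_\theta)}\le M+4M\ve_0mI,
\end{equation}
where
\[
I:=(t-s)^\theta\int_s^t(t-\tau)^{-\theta}(s/\tau)^\lambda(\tau-s)^{\nu-1}\tau^{-\nu}\,\rd\tau .
\]
The first half of the interval $(s,t)$ contributes at most
\[
2\int_1^\infty y^{-\lambda-\nu}(y-1)^{\nu-1}\,\rd y=2\sB(\nu,\lambda)
\]
to $I$. On the second half we have $(\tau-s)^{\nu-1}\tau^{-\nu}\le2/(t-s)$, so its contribution is at most $2/(1-\theta)\le2/\nu$. Thus $I\le I_0$, and the right side of \eqref{mm} is at most $M+m/2$. Taking $\eta=0$ gives $m\le2M$, and then \eqref{mm} gives the claim.
\end{proof}

We now introduce the norms in which we shall work. Set
\[
|x|_t:=\|x\|_\alpha+t^{\xi-\alpha}\|x\|_\xi,\qquad x\in E_\xi .
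\]
Below, suprema in $t$ are taken over $0<t\le T$, and suprema in $(s,t)$ over $0<s<t\le\min\{2s,T\}$. We define
\begin{gather*}
\|w\|_X:=\sup_t|w(t)|_t,\qquad [w]:=\sup_{(s,t)}\Big(\frac s{t-s}\Big)^\nu|w(t)-w(s)|_s,\\
\tn{w}:=\|w\|_X+[w]+\sup_t t^{1-\alpha}\|w(t)\|_1 .
\end{gather*}
Let $X_T$ be the Banach space, with norm $\|\cdot\|_X$, of all $w\in\rC([0,T],E_\alpha)\cap\rC((0,T],E_\xi)$ such that $t^{\xi-\alpha}\|w(t)\|_\xi\to0$ as $t\to0$. Let
\[
\kS_T:=\Big\{w\in X_T\cap\rC((0,T],E_1)\cap\rC^1((0,T],E_0)\,:\, \sup_t t^{1-\alpha}\|w(t)\|_1<\infty\Big\}.
\]
Finally, let $\eta_0:=0$ and $\eta_1:=\gamma$. For piecewise continuous functions $h_j:(0,T]\to E_{\eta_j}$ we set
\begin{align*}
\sn(h_0,h_1)&:=\sum_{j=0}^1\sup_t t^{1+\eta_j-\alpha}\|h_j(t)\|_{\eta_j},\\
\sn^*(h_0,h_1)&:=\sn(h_0,h_1)+\sum_{j=0}^1\sup_{(s,t)}s^{1+\eta_j-\alpha}\Big(\frac s{t-s}\Big)^\nu\|h_j(t)-h_j(s)\|_{\eta_j}.
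\end{align*}

\begin{prop}\label{PL}
There is $C_0\ge1$, independent of $T\in(0,1]$ and of $\sA$ satisfying \eqref{AA}, such that the following holds for $x\in E_\alpha$ and the problem
\begin{equation}\label{LP}
w'=\sA(t)w+h_0(t)+h_1(t),\quad 0<t\le T,\qquad w(0)=x.
\end{equation}
\begin{itemize}
\item[(i)] Each solution $w\in\kS_T$ satisfies $\|w\|_X\le C_0\big(\|x\|_\alpha+\sn(h_0,h_1)\big)$.
\item[(ii)] If $\sn^*(h_0,h_1)<\infty$ and $t^{1+\eta_j-\alpha}\|h_j(t)\|_{\eta_j}\to0$ as $t\to0$ for $j=0,1$, then there is a unique solution $w\in\kS_T$, and $\tn w\le C_0\big(\|x\|_\alpha+\sn^*(h_0,h_1)\big)$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $\sn(h_0,h_1)<\infty$. Put $z(t):=e^{tA_0}x$. By \eqref{s1} and the density of $E_1$ in $E_\alpha$, we have $z\in\kS_T$ and $t^{1-\alpha}\|z(t)\|_1\to0$ as $t\to0$. Let
\[
\tilde h_0:=h_0+(\sA-A_0)z,\qquad y(t):=\int_0^tU(t,s)\big(\tilde h_0(s)+h_1(s)\big)\,\rd s .
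\]
For $\theta\in\{\alpha,\xi\}$ and $\eta\in\{0,\gamma\}$ we have $\alpha-\eta-\lambda>0$ and
\[
\int_0^t(t-s)^{\eta-\theta}(t/s)^\lambda s^{\alpha-\eta-1}\,\rd s=\sB(1+\eta-\theta,\alpha-\eta-\lambda)\,t^{\alpha-\theta}.
\]
Hence Lemma~\ref{L2} yields
\begin{equation}\label{zy}
\|y\|_X\le C\sn(\tilde h_0,h_1),\qquad \|z+y\|_X\le C\big(\|x\|_\alpha+\sn(h_0,h_1)\big).
\end{equation}

\noindent{\bf (i)} The function $v:=w-z$ solves $v'=\sA v+\tilde h_0+h_1$ with $v(0)=0$. Thus $\|v'(s)\|_0=O(s^{\alpha-\gamma-1})$ and $\|v(a)\|_0=O(a^{2\lambda})$. By Lemma~\ref{L2}, $U(t,a)v(a)\to0$ as $a\to0$. Letting $a\to0$ in \eqref{VOC} gives $v=y$, and the claim follows from \eqref{zy}.\smallskip

\noindent{\bf (ii)} Uniqueness follows from (i). Let $w:=z+y$. For each $a>0$, the function $y$ satisfies \eqref{VOC} with $h=\tilde h_0+h_1\in\rC^\nu([a,T],E_0)$. Hence $w$ belongs to $\rC((0,T],E_1)\cap\rC^1((0,T],E_0)$ and solves the differential equation. Applying the first estimate in \eqref{zy} on $(0,t]$ shows that $|y(t)|_t\to0$ as $t\to0$. So $w\in X_T$ and $w(0)=x$.

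Set $H:=\|x\|_\alpha+\sn^*(h_0,h_1)$ and $h:=h_0+h_1$. To estimate $w$ in $E_1$, fix $a\in(0,T/2]$ and put
\[
m:=\sup_{a<t\le2a}(t-a)^{1-\alpha}\|w(t)\|_1<\infty .
\]
For $a<t\le2a$ we freeze the coefficient at $B:=\sA(t)$ and get
\begin{align*}
w(t)&=e^{(t-a)B}w(a)+\int_a^te^{(t-\tau)B}\big(\sA(\tau)-\sA(t)\big)w(\tau)\,\rd\tau\\
&\quad+\int_a^te^{(t-\tau)B}\big(h(\tau)-h(t)\big)\,\rd\tau+\int_0^{t-a}e^{\tau B}h(t)\,\rd\tau .
\end{align*}
In $E_1$, the first term is at most $CH(t-a)^{\alpha-1}$ by \eqref{s1} and \eqref{zy}. The second is at most
\[
M\ve_0m\,a^{-\nu}\int_a^t(t-\tau)^{\nu-1}(\tau-a)^{\alpha-1}\,\rd\tau\le\frac m2(t-a)^{\alpha-1}.
\]
By \eqref{s1} and \eqref{s3}, the last two terms together are at most
\[
MH\sum_{j=0}^1a^{\alpha-\eta_j-1}\Big(a^{-\nu}\int_a^t(t-\tau)^{\eta_j+\nu-1}\,\rd\tau+(t-a)^{\eta_j}\Big)\le CHa^{\alpha-1}.
\]
Therefore $m\le CH$. Taking $t=2a$, we find $\sup_tt^{1-\alpha}\|w(t)\|_1\le CH$, and so $w\in\kS_T$.

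Finally, for $s<t\le\min\{2s,T\}$ we write
\[
w(t)-w(s)=\big(e^{(t-s)A_0}-1\big)w(s)+\int_s^te^{(t-\tau)A_0}\big[(\sA(\tau)-A_0)w(\tau)+h(\tau)\big]\,\rd\tau .
\]
For $\theta\in\{\alpha,\xi\}$, \eqref{s1} and \eqref{s2} give
\[
\|w(t)-w(s)\|_\theta\le CH\sum_{j=0}^1(t-s)^{1+\eta_j-\theta}s^{\alpha-\eta_j-1}\le CHs^{\alpha-\theta}\Big(\frac{t-s}s\Big)^\nu .
\]
Hence $[w]\le CH$.
\end{proof}

\subsection*{The Nonlinear Problem}
Fix $\bar u\in O_\alpha$ and take $A_0:=A(\bar u)$ above. Choose $r_0,\ell>0$ such that the closed ball $V:=\bar\bB_\alpha(\bar u,2r_0)$ lies in $O_\alpha$, $A$ has Lipschitz constant $\ell$ on $V$, and \eqref{H3} holds on $V\cap E_\xi$. By \eqref{crit}, for $x,y\in V\cap E_\xi$ and $t>0$,
\begin{equation}\label{key}
t^{\xi-\alpha}\big(1+\|x\|_\xi+\|y\|_\xi\big)\le b\le1\quad\Longrightarrow\quad t^{1+\gamma-\alpha}\|f(x)-f(y)\|_\gamma\le\ell b^{q-1}|x-y|_t .
\end{equation}

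\begin{prop}\label{PN}
There are $\rho>0$ and $T_0\in(0,1]$ such that the following holds for each $T\in(0,T_0]$ and all $u^0,\tilde u^0\in\bB_\alpha(\bar u,\rho)$. Problem \eqref{CP} has a classical solution $u=u(\cdot;u^0)\in\kS_T$ with values in $V$, and $\sA:=A(u)$ satisfies \eqref{AA}. Each classical solution with initial value $u^0$ agrees with $u$ on their common interval. Moreover,
\begin{align}
\|u(\cdot;u^0)-u(\cdot;\tilde u^0)\|_X&\le2C_0\|u^0-\tilde u^0\|_\alpha,\label{Lip}\\
\tn{u(\cdot;u^0)-e}&\le2C_0\|u^0-e\|_\alpha,\qquad e\in\kE\cap\bB_\alpha(\bar u,\rho).\label{Eq}
\end{align}
\end{prop}

\begin{proof}
Let $0<r\le\min\{r_0,1/4,\ve_0/(2\ell)\}$ and $0<\rho\le r/4$. We shall take first $r$ and then $\rho$ sufficiently small. Pick $u_1\in E_1\cap\bB_\alpha(\bar u,\rho)$, and then $T_0\in(0,1]$ with
\[
T_0^{\xi-\alpha}(1+\|u_1\|_\xi)+T_0^{1-\alpha}\|u_1\|_1+T_0^{1+\gamma-\alpha}\|f(u_1)\|_\gamma\le\rho .
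\]
Let $T\le T_0$. The constants $C$ below do not depend on $r$, $\rho$, $u_1$, or $T$.\smallskip

\noindent{\bf (i)} We first set up a fixed point problem in the nonempty closed set
\[
\kM:=\{u\in X_T:\|u-u_1\|_X+[u]\le r\}.
\]
If $\|u-u_1\|_X\le r$, then $\|u(t)-\bar u\|_\alpha\le2r$, and $s^{\xi-\alpha}(1+\|u(t)\|_\xi)\le2r$ for $s\le t$. Hence \eqref{key} applies to such functions with $b=4r$. For $u\in\kM$ it follows that $\sA=A(u)$ satisfies \eqref{AA} and that
\[
\sn^*\big(A(u)u_1,f(u)\big)\le C(\rho+r^q).
\]
Using \eqref{key} with $b=t^{\xi-\alpha}(1+\|u(t)\|_\xi+\|u_1\|_\xi)$, we also see that $t^{1+\gamma-\alpha}\|f(u(t))\|_\gamma\to0$ as $t\to0$. Proposition~\ref{PL}(ii), applied to the equation for $w-u_1$, thus yields a unique solution $\Gamma u:=w\in\kS_T$ of
\[
w'=A(u)w+f(u),\qquad w(0)=u^0 .
\]
Since $q>1$, our choice of $r$ and $\rho$ ensures that
\begin{equation}\label{half}
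\tn{\Gamma u-u_1}\le C(\rho+r^q)\le r/2 .
\end{equation}
In particular, $\Gamma u\in\kM$ and $t^{1-\alpha}\|(\Gamma u)(t)\|_1\le2r$.\smallskip

\noindent{\bf (ii)} Next we prove a comparison estimate on $[0,T']$, where $T'\le T$. Let $u\in\kM$ and let $\tilde u\in X_{T'}$ satisfy $\|\tilde u-u_1\|_X\le r$. Suppose that $w,\tilde w\in\kS_{T'}$ satisfy
\[
w'=A(u)w+f(u),\qquad \tilde w'=A(\tilde u)\tilde w+f(\tilde u),\qquad t^{1-\alpha}\|\tilde w(t)\|_1\le2r .
\]
Then $w-\tilde w$ solves \eqref{LP} with $\sA=A(u)$, $h_0=(A(u)-A(\tilde u))\tilde w$, and $h_1=f(u)-f(\tilde u)$. By \eqref{key}, $\sn(h_0,h_1)\le C(r+r^{q-1})\|u-\tilde u\|_X$. For small $r$, Proposition~\ref{PL}(i) gives
\begin{equation}\label{comp}
\|w-\tilde w\|_X\le C_0\|w(0)-\tilde w(0)\|_\alpha+\tfrac12\|u-\tilde u\|_X .
\end{equation}
Thus $\Gamma$ is a contraction on $\kM$. Its fixed point $u(\cdot;u^0)$ is a classical solution, and \eqref{comp} implies \eqref{Lip}.\smallskip

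\noindent{\bf (iii)} For uniqueness, let $\tilde u$ be a classical solution on $[0,T']$, $T'\le T$, with $\tilde u(0)=u^0$. Assume first that $\tilde u\in\rC([0,T'],E_1)$. Then $\tilde u\in\kS_{T'}$, and
\[
\varphi(t):=|\tilde u(t)-u_1|_t+t^{1-\alpha}\|\tilde u(t)-u_1\|_1
\]
is continuous with $\varphi(0)\le2\rho\le r/2$. If $\varphi\le r$ on $[0,T'']$, then \eqref{comp} gives $\tilde u=u(\cdot;u^0)$ on $[0,T'']$, and hence $\varphi\le r/2$ there by \eqref{half}. By continuity, $\varphi\le r/2$ and $\tilde u=u(\cdot;u^0)$ on all of $[0,T']$.

In general, this argument applies to $\tilde u(a+\cdot)$ for small $a>0$ and shows that $\tilde u(a+t)=u(t;\tilde u(a))$ for $t\le T'-a$. Letting $a\to0$ and using \eqref{Lip}, we get $\tilde u=u(\cdot;u^0)$.\smallskip

\noindent{\bf (iv)} Let $e\in\kE\cap\bB_\alpha(\bar u,\rho)$. By uniqueness, $u(\cdot;e)\equiv e$. Hence $e\in\kM$ and $T^{1-\alpha}\|e\|_1\le2r$. With $u=u(\cdot;u^0)$, the function $w:=u-e$ has $\tn w<\infty$ and solves \eqref{LP} with $\sA=A(u)$, $h_0=(A(u)-A(e))e$, and $h_1=f(u)-f(e)$. As in step (i), these functions satisfy the hypotheses of Proposition~\ref{PL}(ii). Since $[u]=[w]$, we have
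\[
\sn^*(h_0,h_1)\le C(r+r^{q-1})\tn w .
\]
For small $r$ this proves \eqref{Eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By the local uniqueness in Proposition~\ref{PN}, two classical solutions with the same initial value agree on their common interval. Their union is therefore the unique maximal solution. A solution on $[0,t_1]$ extends beyond $t_1$: apply Proposition~\ref{PN} with $\bar u=u(t_1)$ and restart shortly before $t_1$. Hence the maximal interval has the form $[0,t^+)$. The remaining claims follow from Proposition~\ref{PN}.
\end{proof}

\section{Proof of Theorem~\ref{MT}}\label{Sec:3}

We use Proposition~\ref{PN} with $\bar u=u_*$, and we fix $T\le T_0$ such that $2C_0\|D\|_{\kL(E_\xi,E_0)}T^{1-\xi}\le1$. Set
\[
\Phi_t(x):=u(t;u_*+x)-u_* .
\]
Our first aim is to linearize these maps.

\begin{prop}\label{PD}
For $0\le t\le T$,
\[
\|\Phi_t(x)-\Phi_t(\tilde x)-e^{tL}(x-\tilde x)\|_\alpha=o(\|x-\tilde x\|_\alpha)\qquad\text{as $x,\tilde x\to0$ in $E_\alpha$.}
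\]
Consequently, for every $t\ge0$ the map $\Phi_t$ is defined near $0$ and Fr\'echet differentiable at $0$, with derivative $e^{tL}\in\kL(E_\alpha)$.
\end{prop}

\begin{proof}
Let $\|x\|_\alpha,\|\tilde x\|_\alpha\le\delta$, and put $u:=u(\cdot;u_*+x)$, $\tilde u:=u(\cdot;u_*+\tilde x)$, and $d:=\|x-\tilde x\|_\alpha$. Set
\[
w:=u-\tilde u,\qquad z(t):=e^{tL}(x-\tilde x),\qquad y:=w-z\in\kS_T .
\]
By \eqref{Lip}, \eqref{Eq}, and Lemma~\ref{L1} for $L$,
\[
\|w\|_X+\sup_tt^{1-\alpha}\|z(t)\|_1\le Cd,\qquad \tn{u-u_*}+\tn{\tilde u-u_*}\le C\delta .
\]
We have $y(0)=0$ and $y'=A(u)y+Dy+g_1+g_2$, where
\begin{align*}
g_1&:=\big(A(u)-A(u_*)\big)z+\big(A(u)-A(\tilde u)\big)(\tilde u-u_*),\\
g_2&:=G(u)-G(\tilde u)-Dw .
\end{align*}
Clearly $\sn(g_1,0)\le C\delta d$, and $C_0\sn(Dy,0)\le\|y\|_X/2$ by the choice of $T$.

To estimate $g_2$, define $\tau$ by $\tau^{\xi-\alpha}=\delta^{1/2}$. For $t>\tau$, both $u(t)$ and $\tilde u(t)$ lie within $C\delta^{1/2}$ of $u_*$ in $E_\xi$. Hence \eqref{SD} gives $t^{1-\alpha}\|g_2(t)\|_0\le o(1)d$ as $\delta\to0$, uniformly for $\tau<t\le T$. For $t\le\tau$ we write
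\[
g_2=\big[(A(u)-A(\tilde u))u_*-Dw\big]+\big[f(u)-f(\tilde u)\big].
\]
The first bracket, multiplied by $t^{1-\alpha}$, is at most $C\tau^{1-\xi}d$ in $E_0$. By \eqref{key} with $b=C\delta^{1/2}$, the second bracket, multiplied by $t^{1+\gamma-\alpha}$, is at most $C\delta^{(q-1)/2}d$ in $E_\gamma$. Thus $g_2=h_0+h_1$ with $\sn(h_0,h_1)\le o(1)d$. Proposition~\ref{PL}(i) now yields $\|y\|_X\le o(1)d$. The last assertion follows from the chain rule.
\end{proof}

\subsection*{The Time-$T$ Map}
Suppose that $\mu>0$ satisfies
\begin{equation}\label{gap}
\sigma(L)\cap[\re z=-\mu]=\emptyset .
\end{equation}
Let $P\in\kL(E_0,E_1)$ be the spectral projection for the compact set $\sigma(L)\cap[\re z>-\mu]$, and let $Q:=1-P$. If \eqref{N1} and \eqref{N2} hold and $\mu<\omega_0$, this is the projection from \eqref{N3}. Put
\[
\Phi:=\Phi_T,\qquad S:=e^{TL},\qquad \kappa:=e^{-\mu T}<1 .
\]
The standard estimates for the two parts of the semigroup \cite[Section~2.3]{L95} and interpolation provide numbers $0<\kappa_1<\kappa<\kappa_2$ such that
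\[
\|x\|:=\sup_{n\ge0}\kappa_2^n\|S^{-n}Px\|_\alpha+\sup_{n\ge0}\kappa_1^{-n}\|S^nQx\|_\alpha
\]
is an equivalent norm on $E_\alpha$. Here $S^{-1}$ is the inverse of $S$ on $\rg P$. In this norm,
\begin{equation}\label{norm}
\|x\|=\|Px\|+\|Qx\|,\qquad\|SPx\|\ge\kappa_2\|Px\|,\qquad\|SQx\|\le\kappa_1\|Qx\| .
\end{equation}
Choose $\ve>0$ with
\begin{equation}\label{eps}
\kappa_1+3\ve\le\kappa\le\kappa_2-2\ve .
\end{equation}
By Proposition~\ref{PD} there is $R>0$ such that $B_R:=\{x\in E_\alpha:\|x\|\le R\}$ satisfies $u_*+B_R\subset\bB_\alpha(u_*,\rho)$ and
\begin{equation}\label{close}
\|\Phi(x)-\Phi(\tilde x)-S(x-\tilde x)\|\le\ve\|x-\tilde x\|,\qquad x,\tilde x\in B_R .
\end{equation}

Let $Z:=\{e\in B_R:u_*+e\in\kE\}$. This set contains $0$ and consists of fixed points of $\Phi$. By \eqref{Eq},
\begin{equation}\label{Z1}
\|e-\tilde e\|_1\le C\|e-\tilde e\|,\qquad e,\tilde e\in Z .
\end{equation}
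As $u\mapsto A(u)u+f(u)$ is continuous from $O_1$ to $E_0$, it follows that $Z$ is closed in $E_\alpha$. Moreover, \eqref{norm} and \eqref{close} give $\|Q(e-\tilde e)\|\le\kappa_1\|Q(e-\tilde e)\|+\ve\|e-\tilde e\|$. Since $\kappa_1+2\ve<1$, we conclude that
\begin{equation}\label{Z2}
\|e-\tilde e\|\le2\|P(e-\tilde e)\|,\qquad e,\tilde e\in Z .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MT}]
The proof has four steps.\smallskip

\noindent{\bf (i)} We show that (a) implies \eqref{est}, and hence (b). Given $\omega\in(0,\omega_0)$, take $\mu\in(\omega,\omega_0)$ in the construction above. By \eqref{N3} there is $R_1\in(0,R]$ such that for each $x\in B_{R_1}$ some $\pi(x)\in Z$ satisfies $P\pi(x)=Px$. By \eqref{Z2},
\begin{equation}\label{pi}
\|\pi(x)\|\le2\|x\|,\qquad\|x-\pi(x)\|\le3\|x-e\|\quad\text{for all $e\in Z$.}
\end{equation}
Let $x_0:=u^0-u_*$ and $x_{k+1}:=\Phi(x_k)$, and suppose that $x_0,\dots,x_n\in B_{R_1}$. Put $e_k:=\pi(x_k)$ and $d_k:=\|x_k-e_k\|$. Since $P(x_k-e_k)=0$ and $\Phi(e_k)=e_k$, \eqref{norm} and \eqref{close} yield
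\[
\|x_{k+1}-e_k\|\le(\kappa_1+\ve)d_k,\qquad\|P(x_{k+1}-e_k)\|\le\ve d_k,\qquad k\le n .
\]
For $k<n$ we have $Px_{k+1}=Pe_{k+1}$, so \eqref{Z2} and \eqref{eps} imply
\begin{equation}\label{rec}
\|e_{k+1}-e_k\|\le2\ve d_k,\qquad d_{k+1}\le(\kappa_1+3\ve)d_k\le\kappa d_k .
\end{equation}
Together with \eqref{pi} this gives
\[
\|x_{n+1}\|\le\|x_{n+1}-e_n\|+\|e_n-e_0\|+\|e_0\|\le\Big(5+\frac{6\ve}{1-\kappa}\Big)\|x_0\| .
\]
If $\|x_0\|$ is small, induction shows that all $x_n$ lie in $B_{R_1}$. The solution is then global, and $u(nT;u^0)=u_*+x_n$. By \eqref{rec}, the sequence $(e_n)$ converges to some $\hat e\in Z$, and $\|x_n-\hat e\|\le C\kappa^nd_0$. If also $\|x_0\|\le R/2$, then every point outside $B_R$ is farther from $x_0$ than $0$ is. So \eqref{pi} gives $d_0\le C\dist_{E_\alpha}(u^0,\kE)$.

Set $\hat u_*:=u_*+\hat e$. Applying \eqref{Eq} with the equilibrium $\hat u_*$ and the initial values $u(nT;u^0)$, we obtain
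\[
\|u(t;u^0)-\hat u_*\|_\alpha\le Ce^{-\mu t}d_0,\qquad t\ge0 .
\]
The case $n=0$ also gives \eqref{est} for $t\le T$. If $\|x_0\|$ is small enough, the whole orbit lies in $\bB_\alpha(u_*,\rho)$. For $t>T$ we may then apply \eqref{Eq} to the initial value $u(t-T;u^0)$ and get $\|u(t;u^0)-\hat u_*\|_1\le Ce^{-\mu t}d_0$. Since $\mu>\omega$, this proves \eqref{est}.\smallskip

\noindent{\bf (ii)} Assume (b). Then $\|u(t;u^0)-u_*\|_\alpha\le(2K+1)\|u^0-u_*\|_\alpha$, so (c) holds with the same $\omega$. We claim that
\begin{equation}\label{strip}
\sigma(L)\cap[-\omega<\re z<0]=\emptyset .
\end{equation}
Indeed, (b) gives $\|\Phi_{n+1}(x)-\Phi_n(x)\|_\alpha\le2Ke^{-\omega n}\|x\|_\alpha$ for $n\in\N$ and $\|x\|_\alpha<\delta$. Differentiating at $x=0$ by Proposition~\ref{PD}, and composing with $e^L\in\kL(E_0,E_\alpha)$, we find
\[
\|e^{(n+1)L}(e^L-1)\|_{\kL(E_0)}\le Ce^{-\omega n},\qquad n\in\N .
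\]
If $z\in\sigma(L)$, then $e^z\in\sigma(e^L)$, and therefore $|e^{(n+1)z}(e^z-1)|\le Ce^{-\omega n}$ for all $n$. This is impossible if $-\omega<\re z<0$.\smallskip

\noindent{\bf (iii)} Assume (c), and assume that \eqref{gap} holds for some $\mu\in(0,\omega)$. We show that $u_*$ is normally stable with $\omega_0\ge\mu$.

Let $p\in\rg P$ be small. By \eqref{norm}--\eqref{close}, the map $y\mapsto Q\Phi(p+y)$ is a contraction of the set $\{y\in QE_\alpha:\|y\|\le\|p\|\}$ into itself. With its fixed point $y$ we form $x_0:=p+y$, so that $\|x_0\|\le2\|p\|$. By stability, all iterates $x_n:=\Phi^n(x_0)$ lie in $B_R$. Set $\Delta_n:=x_{n+1}-x_n$. By construction, $Q\Delta_0=0$. If $\|Q\Delta_n\|\le\|P\Delta_n\|$, then \eqref{norm}--\eqref{close} give
\[
\|Q\Delta_{n+1}\|\le(\kappa_1+2\ve)\|P\Delta_n\|\le\kappa\|P\Delta_n\|\le(\kappa_2-2\ve)\|P\Delta_n\|\le\|P\Delta_{n+1}\| .
\]
By induction, $\|\Delta_n\|\ge e^{-\mu nT}\|\Delta_0\|$. On the other hand, (c) gives $\|\Delta_n\|=O(e^{-\omega nT})$. Hence $\Delta_0=0$, the sequence $(x_n)$ is constant, and $u_*+x_0=\hat u_*\in\kE$. We have thus found, for every small $p\in\rg P$, a point
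\begin{equation}\label{ep}
e(p)\in Z\qquad\text{with}\qquad Pe(p)=p,\quad\|e(p)\|\le2\|p\| .
\end{equation}

By \eqref{Z1}, $\|e(p)\|_1\le C\|p\|$. The equilibrium equation, \eqref{H2}, and \eqref{SD} now give, in $E_0$,
\[
0=A(u_*+e(p))e(p)+G(u_*+e(p))-G(u_*)=Le(p)+o(\|p\|).
\]
Applying $P$, we get $Lp=o(\|p\|)$. By linearity, $L$ vanishes on $\rg P$. The part of $L$ in $QE_0$ has its spectrum in $[\re z<-\mu]$ and is therefore invertible. So $\ker L=\rg P$ and $\rg L=QE_0$. This proves \eqref{N1}, \eqref{N2}, and $\omega_0\ge\mu$, while \eqref{N3} follows from \eqref{ep}.\smallskip

\noindent{\bf (iv)} If (b) holds, then by \eqref{strip} step (iii) applies with every $\mu\in(0,\omega)$. This gives (a) and $\omega\le\omega_0$. If (c) holds and $E_1$ embeds compactly in $E_0$, then $\sigma(L)$ is discrete. Hence \eqref{gap} holds for some $\mu\in(0,\omega)$, and step (iii) gives (a).
\end{proof}

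\begin{proof}[Proof of Corollary~\ref{Cor}]
We use the notation of step (i) above and write $x:=u^0-u_*$. Near $x=0$, the map $x\mapsto\hat u_*-u_*$ is the uniform limit of the continuous maps $\Phi^n$. Since $SP=P$, we have for each fixed $n$
\begin{align*}
\|\hat u_*-u_*-Px\|&\le\|\hat u_*-u_*-\Phi^n(x)\|+\|\Phi^n(x)-S^nx\|+\|S^nQx\|\\
&\le\big(C\kappa^n+o(1)\big)\|x\|
\end{align*}
as $x\to0$. As $n$ is arbitrary, (i) follows.

Under \eqref{C1}, Theorem~\ref{MT} applies at every equilibrium. By \eqref{est}, each $e\in\kE\cap\bB_\alpha(u_*,\delta)$ has property (b) and is therefore normally stable. This includes $\hat u_*$ if $u^0$ is close to $u_*$. Applying \eqref{est} at $\hat u_*$ to the initial value $u(t_0;u^0)$, with $t_0$ large, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
It suffices to show that $\zeta\mapsto P(\Psi(\zeta)-u_*)$ is an open map near $\zeta=0$. In case (i) this is the inverse function theorem. In case (ii) the map is continuous, and it is injective near $0$ by \eqref{Z2}. It is then open by invariance of domain.

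For the converse we argue as in \cite[Section~2]{PSZa}. By \eqref{C1}, the map $F(u):=A(u)u+f(u)$ belongs to $\rC^1(O_1,E_0)$, and $\partial F(u_*)=L$. By the implicit function theorem, the small solutions $(p,y)\in\ker L\times QE_1$ of $QF(u_*+p+y)=0$ form the graph of a $\rC^1$-function $\phi$ with $\phi(0)=0$ and $\partial\phi(0)=0$. Near $0$, the set $\kE-u_*$ is contained in this graph. It fills the graph by \eqref{N3} and \eqref{Z1}.
\end{proof}

\section{Examples}\label{Sec:4}

We give two applications on the torus $\bT^n$. In the first, the phase space is the largest space of the scale on which $A$ is defined. In the second, the manifold of equilibria has infinite dimension. Throughout, $p\in(1,\infty)$ satisfies $p>n/2$, and we use the functors $(\cdot,\cdot)_{\theta,1}$. We recall that
\[
\big(L_p(\bT^n),W^2_p(\bT^n)\big)_{\theta,1}=B^{2\theta}_{p,1}(\bT^n),\qquad B^{n/p}_{p,1}(\bT^n)\hookrightarrow\rC(\bT^n),
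\]
and that $a_0\Delta\in\kH(W^2_p(\bT^n),L_p(\bT^n))$ for each positive $a_0\in\rC(\bT^n)$, cf.~\cite[Section~3.1]{L95}.

\subsection{Example (A Problem in a Critical Besov Space)}
Consider
\begin{equation}\label{Ex1}
\partial_tu=a(x,u)\Delta u+b(x,u)|\nabla u|^2\quad\text{on $\bT^n$},\qquad u(0)=u^0,
\end{equation}
where $a>0$, and where $a$, $b$, $\partial_ua$, and $\partial_ub$ are continuous on $\bT^n\times\R$. The regularity index $n/p$ is critical for the parabolic scaling of this equation.

\begin{thm}
For each $u^0\in B^{n/p}_{p,1}(\bT^n)$, problem \eqref{Ex1} has a unique maximal classical solution. Each constant $c$ is stable in $B^{n/p}_{p,1}(\bT^n)$. Moreover, there are $\omega,\delta,K>0$ such that, if $\|u^0-c\|_{B^{n/p}_{p,1}}<\delta$, the solution is global and there is $\hat c\in\R$ with
\[
\|u(t)-\hat c\|_{B^{n/p}_{p,1}}+t^{1-n/(2p)}\|u(t)-\hat c\|_{W^2_p}\le Ke^{-\omega t}\|u^0-c\|_{B^{n/p}_{p,1}},\qquad t>0 .
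\]
\end{thm}

\begin{proof}
Take $E_0:=L_p(\bT^n)$, $E_1:=W^2_p(\bT^n)$, and
\[
\gamma:=0,\qquad\alpha:=\frac n{2p},\qquad\xi:=\frac{1+\alpha}2,\qquad q:=2 .
\]
Then \eqref{H1} holds, $E_\alpha\hookrightarrow\rC(\bT^n)$, and $E_\xi\hookrightarrow W^1_{2p}(\bT^n)$. The superposition operators induced by $a$ and $b$ are continuously differentiable on $\rC(\bT^n)$. Hence $A(u):=a(\cdot,u)\Delta$ and $f(u):=b(\cdot,u)|\nabla u|^2$ satisfy \eqref{H2} and \eqref{C1}. On bounded subsets of $E_\alpha$ we have
\[
\|f(u)-f(v)\|_{L_p}\le C\|\nabla u\|_{L_{2p}}^2\|u-v\|_\infty+C\big(\|\nabla u\|_{L_{2p}}+\|\nabla v\|_{L_{2p}}\big)\|\nabla(u-v)\|_{L_{2p}},
\]
which gives \eqref{H3}.

At $u_*=c$ the linearization is $L=a_*\Delta$ with $a_*:=a(\cdot,c)$, and it has compact resolvent. If $L\phi=z\phi$, then $\phi$ is continuous, hence $\phi\in W^2_2(\bT^n)$, and
\[
z\int_{\bT^n}|\phi|^2a_*^{-1}\,\rd x=-\int_{\bT^n}|\nabla\phi|^2\,\rd x .
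\]
So $\sigma(L)\subset(-\infty,0]$, and $\ker L$ consists of the constants. The range of $L$ is the set of $g\in E_0$ with $\int g\,a_*^{-1}\,\rd x=0$, which is a closed complement of $\ker L$. Since all constants are equilibria, \eqref{N} holds, and by \eqref{Z2} there are no other equilibria near $c$. The claim follows from Theorems~\ref{T1} and~\ref{MT}.
\end{proof}

The space $E_\beta$ contains unbounded functions when $\beta<\alpha$, so $A$ is in general not defined on it. Raising $\alpha$ does not bring \eqref{Ex1} within the scope of \cite{MW26} either, since \cite[(1.10)]{MW26} may fail for the couple $(E_0,E_1)$. To see this, let $p=2$, $n\le3$, $b=0$, $c=0$, and $a(x,u)=2+g(x)\sin u$, where $g$ is continuous, $|g|\le1$, and $g\notin H^s(\bT^n)$ for all $s>0$. Then $P$ is the integral mean. Applied to a small nonzero constant, \cite[(1.10)]{MW26} would give
\[
\Big|\int_{\bT^n}g\,\Delta y\,\rd x\Big|\le C\|y\|_\zeta,\qquad y\in E_1,
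\]
for some $\zeta<1$. This forces $g\in H^s(\bT^n)$ for $s<2-2\zeta$, a contradiction.

\subsection{Example (A PDE--ODE System)}
Given $a,g,k\in\rC^1(\R^2)$ with $a>0$, consider
\begin{equation}\label{Ex2}
\partial_tv=a(v,w)\Delta v+v\,g(v,w),\qquad\partial_tw=v\,k(v,w)\qquad\text{on $\bT^n$.}
\end{equation}
Systems of this form describe, for instance, a diffusing infection $v$ in an immobile population $w$. Each pair $(0,w_*)$ with $w_*\in\rC(\bT^n)$ is an equilibrium. Set
\[
B:=a(0,w_*)\Delta+g(0,w_*),\qquad k_*:=k(0,w_*).
\]

\begin{thm}
Assume that $\sigma(B)\subset[\re z<0]$. Then $(0,w_*)$ is stable in $E_\alpha:=B^{n/p}_{p,1}(\bT^n)\times\rC(\bT^n)$. Each solution of \eqref{Ex2} with initial value $(v^0,w^0)$ close to $(0,w_*)$ in $E_\alpha$ is global and converges exponentially in $W^2_p(\bT^n)\times\rC(\bT^n)$ to an equilibrium $(0,\hat w)$. Moreover,
\[
\|\hat w-w^0+k_*B^{-1}v^0\|_\infty=o\big(\|(v^0,w^0-w_*)\|_\alpha\big).
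\]
\end{thm}

\begin{proof}
Take $E_0:=L_p(\bT^n)\times\rC(\bT^n)$, $E_1:=W^2_p(\bT^n)\times\rC(\bT^n)$, and $\alpha:=n/(2p)$. The maps
\[
A(v,w):=\mathrm{diag}\big(a(v,w)\Delta,0\big),\qquad f(v,w):=\big(v\,g(v,w),\,v\,k(v,w)\big)
\]
are continuously differentiable from $E_\alpha$ to $\kH(E_1,E_0)$ and to $E_0$, respectively. Hence \eqref{H} and \eqref{C1} hold with $\gamma=0$ and $q=1$. The linearization at $(0,w_*)$ is $L(\phi,\psi)=(B\phi,k_*\phi)$. Thus $\sigma(L)=\{0\}\cup\sigma(B)$ and
\[
\ker L=\{0\}\times\rC(\bT^n),\qquad\rg L=\{(\phi,k_*B^{-1}\phi):\phi\in L_p(\bT^n)\}.
\]
So \eqref{N1} and \eqref{N2} hold, with $P(\phi,\psi)=(0,\psi-k_*B^{-1}\phi)$. Since $(0,w_*)+\ker L\subset\kE$, condition \eqref{N3} holds too, and by \eqref{Z2} there are no other equilibria nearby. Theorem~\ref{MT} and Corollary~\ref{Cor} complete the proof.
\end{proof}

\end{document}
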